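\documentclass[10pt,onecolumn,amsmath,amssymb,aps,pra,notitlepage]{revtex4-1}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Lyapunov exponent, mobility edges and metallic region in the unbounded generalized Aubry-Andr\'e model on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized Aubry-Andr\'e (Ganeshan-Pixley-Das Sarma) model with an unbounded potential, $|\alpha|\ge1$, on the lattice $\Z^d$. For $d=1$ the window $|\alpha E+2\lambda|<2d|\alpha|$ is known to be a critical region. We prove that in every dimension the window contains no localized state, apart from possible exceptions at countably many phases, and that for $d\ge2$ it becomes metallic. For every coupling and every incommensurate frequency, only finitely many gaps then meet a compact part of the window. For almost every frequency, all of the spectrum in the window belongs to the absolutely continuous spectrum. Neither statement needs a small parameter. Far enough outside the window the states are exponentially localized. Their decay rate never exceeds an explicit function, which is the known Lyapunov exponent when $d=1$. This function and the boundary of the window become the exact decay rate and the exact mobility edges as $\lambda\to0$.
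\end{abstract}

\maketitle

\section{Introduction}

Anderson localization \cite{Anderson} depends strongly on dimension. Quasi-periodic potentials allow a localization transition already on a chain, as in the Aubry-Andr\'e model \cite{AA}. In that model all states change character at the same coupling.

The generalized Aubry-Andr\'e (GAA) model of Ganeshan, Pixley and Das Sarma \cite{GPD} has mobility edges. On $\Z^d$, with unit hopping, it reads
\begin{align}\label{model}
\sum_{|n'-n|=1}\psi(n')+\frac{2\lambda\cos(\theta+n\cdot\omega)}{1-\alpha\cos(\theta+n\cdot\omega)}\psi(n)=E\psi(n).
\end{align}
Here $\omega=2\pi\beta$, and $1,\beta_1,\dots,\beta_d$ are always assumed rationally independent. For $d=1$ and $|\alpha|<1$ the mobility edges were established rigorously in Ref.~\cite{WXYZZ}.

For $|\alpha|\ge1$ the potential is unbounded. The chain was treated by Liu, Xia, Longhi and Sanchez-Palencia \cite{LXLS} and by Zhang and Zhang \cite{ZZ} with Avila's global theory \cite{Avila}. Put $P=\alpha E+2\lambda$. They found critical states for $|P|<2|\alpha|$, and localized states for $|P|>2|\alpha|$ with a Lyapunov exponent given by the case $d=1$ of
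\begin{align}\label{gammad}
\gamma_d(E)=\ln\frac{|P|+\sqrt{P^2-4d^2\alpha^2}}{2d|\alpha|}.
\end{align}
On a chain, high barriers rule out absolutely continuous (a.c.) spectrum \cite{SS}, so the critical spectrum has measure zero by Kotani theory \cite{Simon}. Wang and Zhou \cite{WZ} have since proved the existence of such localized-critical edges in a mosaic chain, for Diophantine frequency and almost every phase.

Much less is known for $d\ge2$. The unbounded Maryland model is localized in every dimension at Diophantine frequencies \cite{FP}. Extended states and a.c. spectrum have been constructed for weak bounded quasi-periodic potentials \cite{Bourgain,Krueger} and at high energy in the continuum \cite{KPS}. The spectrum is known to be an interval for certain multi-frequency chains at large coupling \cite{GSV}. Transitions in other higher-dimensional Aubry-Andr\'e models have been studied numerically \cite{DH}. This leaves open what happens to the critical region of Eq.~\eqref{model} when $d\ge2$.

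We answer this question here. Write
\[
x=E+2\lambda/\alpha=P/\alpha,
\]
and call $|x|<2d$ the \emph{window}. A phase $\theta$ is \emph{admissible} if no denominator in Eq.~\eqref{model} vanishes. It is \emph{resonant} if $2\theta\in\Z^d\cdot\omega+2\pi\Z$. We call $\beta$ \emph{Diophantine} if $\operatorname{dist}(k\cdot\beta,\Z)\ge c|k|^{-d-1}$ for some $c>0$ and all $k\in\Z^d\setminus\{0\}$. The spectrum $\Sigma$, in the variable $x$, is the same for all admissible phases. A \emph{gap} is a component of $\R\setminus\Sigma$. The decay rate of a state is $\gamma(\psi)=\liminf_{|n|\to\infty}(-\ln|\psi(n)|)/|n|$, where $|n|=\sum_i|n_i|$.

\begin{theorem}
Fix $|\alpha|\ge1$ and $\lambda\ne0$.

(a) Let $d\ge1$, and let $\theta$ be admissible and not resonant. There is no eigenvalue in the window, and every eigenfunction satisfies $\gamma(\psi)\le\gamma_d(E)$.

(b) Let $d\ge2$. Every compact subinterval of the window meets only finitely many gaps, and $|x|\le2d-4$ meets at most one. Inside the window, $\Sigma$ is a locally finite union of intervals of positive length.

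(c) Let $d\ge2$. For almost every $\beta$ and every admissible $\theta$, the a.c. spectrum contains $\Sigma\cap(-2d,2d)$. For these $\beta$ there is also a relatively closed set $Z\subset(-2d,2d)$ of measure zero such that, for almost every $\theta$, the spectrum in $(-2d,2d)\setminus Z$ is purely a.c.

(d) Let $d\ge1$, let $\beta$ be Diophantine, and let $0<r<r'$. There is $C=C(\alpha,\beta,r,r')$ such that, for almost every $\theta$, the spectrum in $|x|>2d\cosh r'+C|\lambda|$ is pure point and its eigenfunctions satisfy $\gamma(\psi)\ge r$.
\end{theorem}

The region in (d) always contains spectrum. The window contains spectrum whenever
\begin{align}\label{nonempty}
2|\lambda|<|\alpha|(1+|\alpha|)\sqrt{2d(2d-1)}.
\end{align}
For $\alpha=2$ and $d=2$ this allows all $|\lambda|\le10$. In this range, metallic and localized spectrum coexist for $d\ge2$. For $d=1$, part (a) and Ref.~\cite{SS} show that the critical region of Refs.~\cite{LXLS,ZZ} is purely singular continuous for every irrational $\beta$ and every phase allowed in (a).

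The proof uses Aubry duality \cite{AA,GJLS}. The dual model is a chain whose potential has poles on the Fermi surface of the free lattice. The main new step is that, in a gap, the Weyl function of this chain cannot wind along the Fermi surface. For $d\ge2$, finitely many translates of the surface form a connected network around the torus, and this bounds the gap label. The same poles make the dual Lyapunov exponent positive almost everywhere in the window. The other steps adapt known methods, which we credit where they are used.

Section II treats the spectrum and proves (b). Section III studies the Lyapunov exponent of the dual chain. Section IV proves (a), (c) and (d). Section V summarizes the results and their limits.

\section{Unbounded energy spectrum and its gaps}

All tori $\T^l=(\R/2\pi\Z)^l$ carry normalized measure $|\cdot|$. The substitution $(\lambda,\alpha,\theta)\to(-\lambda,-\alpha,\theta+\pi)$ preserves Eq.~\eqref{model}, so we assume $\lambda>0$. Put
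\[
g=4\lambda/\alpha^2>0,\qquad a=2/\alpha=2\cos\theta_0,\qquad \theta_0\in[0,\pi].
\]
Equation~\eqref{model} becomes $H_\theta\psi=x\psi$, with $H_\theta=\Delta+g\,c_\theta^{-1}$. Here $\Delta$ is the hopping term and $c_\theta$ is multiplication by $a-2\cos(\theta+n\cdot\omega)$. The operator $H_\theta$ is self-adjoint on the range of $c_\theta$, and it is unbounded. Under condition~\eqref{nonempty},
\[
\|H_\theta\delta_0\|^2=2d+g^2(a-2\cos\theta)^{-2}<4d^2
\]
for an open set of $\theta$, so the window contains spectrum.

\subsection{The dual chain}

For $p\in\T^d$ and complex $z$, let
\[
\varepsilon(p)=2\sum_{i=1}^d\cos p_i,\qquad Y(p)=z-\varepsilon(p),\qquad Y_j=Y(p+j\omega).
\]
The same letters denote the diagonal operators on $\ell^2(\Z)$ with entries $\varepsilon(p+j\omega)$ and $Y_j$. The operator $(Xh)_j=ah_j-h_{j+1}-h_{j-1}$ is injective. The unitary map
\[
\Psi(\theta,n)\longmapsto\sum_n\int e^{ij\theta}e^{in\cdot(p+j\omega)}\Psi(\theta,n)\,d\theta
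\]
turns $c_\theta$ into $X$ and $\Delta$ into $\varepsilon$. It therefore turns $\int^\oplus H_\theta\,d\theta$ into $\int^\oplus K_p\,dp$, where $K_p=\varepsilon+gX^{-1}$. Let $\mu_\theta$ be the spectral measure of $H_\theta$ at $\delta_0$. For every Borel set $\mathcal B$ and every $l\in\Z$ we obtain
\begin{align}\label{duality}
\int e^{il\theta}\mu_\theta(\mathcal B)\,d\theta=\int\langle\delta_l,1_{\mathcal B}(K_p)\delta_0\rangle\,dp .
\end{align}

We have
\begin{align}\label{pencil}
(z-H_\theta)c_\theta=(z-\Delta)c_\theta-g,\qquad (z-K_p)X=YX-g=:Q_p .
\end{align}
So $z$ lies in the resolvent set exactly when the corresponding bounded operator on the right is invertible. These bounded operators are norm continuous in the phase, and they are unitarily equivalent along a dense orbit. Hence their invertibility, and the norm of the inverse, do not depend on the phase. It follows that all admissible $H_\theta$ and all $K_p$ have the same spectrum $\Sigma$.

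By covariance, $\Sigma$ is the support of the density of states $N=\int\mu_\theta\,d\theta$. We write $N(x)$ for its distribution function, and $N_0(x)=|\{\varepsilon<x\}|$ for that of the free lattice.

The equation $K_pf=zf$ is equivalent to
\begin{align}\label{dual}
Xh=gf,\qquad h=Yf,
\end{align}
that is, to $Q_ph=0$ with $f=Xh/g$. If no $Y_j$ vanishes, this is the Schr\"odinger equation $Th=0$, where $T=X-gY^{-1}$. For $\im z>0$ we have $\im T=g\im z/|Y|^2\ge c>0$. Thus $T$ and its restrictions to intervals then have uniformly bounded inverses.

\subsection{Counting of states}

A subscript $\Lambda$ denotes restriction to a finite interval. The determinants $\chi_n=\det X_{[1,n]}$ satisfy
\[
|\chi_n|\le n+1,\qquad \chi_n^2-a\chi_n\chi_{n-1}+\chi_{n-1}^2=1 .
\]
Call $\Lambda$ \emph{regular} if $|\det X_\Lambda|\ge1/2$. Since $|a|\le2$, one of any two consecutive lengths is regular. For regular $\Lambda$ put $K^\Lambda=\varepsilon_\Lambda+gX_\Lambda^{-1}$. Then
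\begin{align}\label{det}
D_\Lambda:=\det Q_\Lambda=\det X_\Lambda\,\det(z-K^\Lambda)=\det Y_\Lambda\,\det T_\Lambda .
\end{align}

\begin{lemma}\label{count}
The measure $N$ has no atoms. For every $p$, the normalized eigenvalue counting measure of $K^{[1,n]}$ tends weakly to $N$ along regular lengths. If $z=x$ is real and no $Y_j$ vanishes, every nonzero real solution of $Th=0$ changes sign with density
\begin{align}\label{signs}
s(x)=\theta_0/\pi+N_0(x)-N(x).
\end{align}
\end{lemma}

\begin{proof}
For fixed $x$ and almost every $p$ no $Y_j$ vanishes, so $\dim\ker(K_p-x)\le2$. Summing the diagonal entries of the eigenprojection over $n$ sites and averaging gives $nN(\{x\})\le2$ for all $n$.

For $\im z>0$ we have $(z-K_p)^{-1}=Y^{-1}+gY^{-1}T^{-1}Y^{-1}$. The same identity links $K^\Lambda$ to $T_\Lambda$. The matrix $T_\Lambda^{-1}$ differs from the restriction of $T^{-1}$ by a matrix of bounded norm and rank at most two. By unique ergodicity, the normalized trace of $(z-K^\Lambda)^{-1}$ tends to $\int(z-x)^{-1}dN(x)$. This gives the weak convergence.

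Let $n_-$ count negative eigenvalues. The two Schur complements of
$\left(\begin{smallmatrix}X_\Lambda&\sqrt g\\ \sqrt g&Y_\Lambda\end{smallmatrix}\right)$ give
\[
n_-(Y_\Lambda)+n_-(T_\Lambda)=n_-(X_\Lambda)+n_-(x-K^\Lambda).
\]
After division by $|\Lambda|$, the first, third and fourth terms tend to $1-N_0(x)$, $\theta_0/\pi$ and $1-N(x)$. By Sturm's theorem, $n_-(T_\Lambda)$ is the number of sign changes in $\Lambda$, up to a bounded error.
\end{proof}

\subsection{The gaps for $d\ge2$}

We now prove part (b).

\emph{The Weyl function.} Let $z\notin\Sigma$. The rows $j\ge1$ of $Q_p$ define a map $\ell^2(\Z_{\ge0})\to\ell^2(\Z_{\ge1})$, which is onto because $Q_p$ is invertible. Its kernel therefore varies continuously in $(p,z)$ and real-analytically in $p$. The kernel is one-dimensional for nonreal $z$, and hence for all $z\notin\Sigma$. Let $h$ span it.

Suppose that $h_0=0$ and $Y_0h_1=0$. Then $h$, extended by zero to the left, would solve $Q_ph=0$, which is impossible. So $m(p)=h_1/h_0$ is a continuous map into the Riemann sphere, and
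\begin{align}\label{pinned}
m(p)\ne\infty\quad\text{whenever}\quad Y(p)=0 .
\end{align}
Row zero of $Q_ph=0$ gives
\begin{align}\label{riccati}
1/m(p-\omega)=a-g/Y(p)-m(p).
\end{align}

\emph{The gap label.} Let $z=x$ lie in a gap. We label it by a winding vector, in the spirit of Ref.~\cite{JM}. Now $m$ takes values in $\R\cup\{\infty\}$. By Eq.~\eqref{riccati} it is not identically $0$ or $\infty$, so by analyticity it takes these values only on a null set. The ergodic theorem gives $s(x)=|\{m<0\}|$.

Choose a continuous $\varphi:\R^d\to\R$ with $\tan\varphi=m$. There is $k\in\Z^d$ with
\[
\varphi(p+2\pi e_i)=\varphi(p)+\pi k_i .
\]
The function $\tau(p)=\varphi(p)-\varphi(p-\omega)$ is periodic and has mean $\pi k\cdot\beta$. Consider
\[
t(p)=\arctan m(p)+\arctan\Big[a-\frac g{Y(p)}-m(p)\Big]+\pi1_{\{Y(p)>0\}}-\frac\pi2 .
\]
By Eq.~\eqref{pinned}, the singularities of $m$ and of $1/Y$ are disjoint. At the former, the jumps of the two arctangents cancel. At the latter, the indicator cancels the jump of the second arctangent. Thus $t$ extends continuously to $\T^d$.

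Equation~\eqref{riccati} gives $\tau\equiv t\pmod\pi$, so $\tau-t$ is a constant in $\pi\Z$. In particular, the oscillation of $\tau$ is at most $3\pi$. The identity $\arctan y+\arctan(1/y)=\frac\pi2\operatorname{sgn}y$ shows that the mean of $t$ is $\pi[N_0(x)-s(x)]$. With Eq.~\eqref{signs} this yields
\[
N(x)\equiv\theta_0/\pi+k\cdot\beta\pmod1 .
\]
Different gaps have different values of $N$. The values $0$ and $1$ cannot both occur, because $\Sigma$ is unbounded. So each $k$ belongs to at most one gap.

\emph{A bound on the label.} Let $S\subset\R^d$ be a connected subset of the Fermi surface $\{\varepsilon=x\}$. By Eq.~\eqref{pinned}, $\varphi$ avoids $\pi/2+\pi\Z$ on $S$. Together with the bound on $\tau$, this gives
\begin{align}\label{osc}
\operatorname*{osc}_{S+j\omega+2\pi l}\varphi\le\pi(1+3j),\qquad j\ge0,\quad l\in\Z^d .
\end{align}

If $|x|\le2d-4$, the Fermi surface contains the straight lines $p_2=\pi\pm p_1$ with suitable fixed $p_3,\dots,p_d$. Since $\varphi$ is bounded on them, $k_1\pm k_2=0$. The same holds for every pair of coordinates. Hence $k=0$, and at most one gap meets this interval.

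Next let $2d-4<x\le2d-\delta^2$, with $0<\delta\le1$. Negative $x$ is treated in the same way around $(\pi,\dots,\pi)$. In the cube $[-\pi,\pi]^d$, the function $\varepsilon$ decreases strictly along rays from the origin, and on the boundary $\varepsilon\le2d-4$. So the set $\mathcal O=\{\varepsilon>x\}$ in the cube is symmetric and star-shaped, and it contains the open ball of radius $\delta$. Its boundary $S$ is a radial graph over the unit sphere. Since $d\ge2$, $S$ is connected.

If $0<|v|<2\delta$, then $S+v$ meets the line $\R v$ in one point inside $\mathcal O$ and one point outside $\overline{\mathcal O}$. Therefore $S+v$ meets $S$.

Choose $M$ so that $\{j\omega\}_{0\le j\le M}$ is $\delta/4$-dense in $\T^d$, and put $J=\lceil2\pi/\delta\rceil$. There are points $v_0=0,v_1,\dots,v_J=2\pi e_i$ in $\{j\omega\}_{0\le j\le M}+2\pi\Z^d$ whose consecutive distances are less than $2\delta$. Consecutive sets $S+v_l$ then intersect, and Eq.~\eqref{osc} gives
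\[
|k_i|\le(J+1)(1+3M).
\]
So only finitely many gaps meet $|x|\le2d-\delta^2$. Finally, $\Sigma$ has no isolated points because $N$ has no atoms. This proves (b).

\section{The transfer matrix and the Lyapunov exponent}

The transfer matrix of the dual chain and its numerator are
\[
A(p)=\begin{pmatrix}a-g/Y(p)&-1\\1&0\end{pmatrix},\qquad B(p)=Y(p)A(p).
\]
Let $B_n(p)=B(p+(n-1)\omega)\cdots B(p)$. Using the Hilbert-Schmidt norm, define
\[
L_B(z)=\inf_n\frac1n\int\ln\|B_n\|\,dp,\qquad R(z)=\int\ln|Y|\,dp,\qquad L=L_B-R .
\]
Then $L\ge0$ is the Lyapunov exponent of $A$. Integrating first in $p_1$ shows that $R$ is continuous and nonnegative. So $L$ is upper semicontinuous in $z$.

Duarte and Klein \cite[Theorem 1.2]{DK} proved that, for Diophantine $\beta$, Lyapunov exponents depend continuously on a real-analytic matrix cocycle, whether or not it is invertible. For such $\beta$ the set
\[
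\Omega=\{x\in\R:L(x)>0\}
\]
is therefore open. The set in part (c) is $Z=(-2d,2d)\setminus\Omega$.

\subsection{Positivity in the window}

For $|x|<2d$, the Lipschitz function $x-\varepsilon$ changes sign. It thus vanishes somewhere on each line in a family of parallel lines of positive measure, and
\begin{align}\label{diverge}
\int\frac{dp}{|x-\varepsilon(p)|}=\infty .
\end{align}

\begin{lemma}\label{positive}
The set $Z$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Let $z=x+i\eta$ with $\eta>0$. The ratio $\det T_{[j+1,n]}/\det T_{[j,n]}$ is a corner entry of $T_{[j,n]}^{-1}$. It is bounded above and below, and it tends to $m(p+(j-1)\omega)$ as $n-j\to\infty$. The same bounds hold at the right endpoint. Up to sign, the entries of a product of transfer matrices are such determinants. Hence
\begin{align}\label{Lm}
L(z)=\lim_n\frac1n\int\ln|\det T_{[1,n]}|\,dp=-\int\ln|m|\,dp .
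\end{align}
By Eq.~\eqref{det} and Lemma~\ref{count},
\[
L(z)-L(i)=\int\ln\Big|\frac{z-y}{i-y}\Big|\,d(N-N_0)(y).
\]
So $\partial_\eta L$ is a Poisson integral of a finite measure, and it stays bounded as $\eta\downarrow0$ for almost every $x$. If $x\in Z$, upper semicontinuity gives $L(x+i\eta)\to0$. Therefore $L(x+i\eta)=O(\eta)$ for almost every $x\in Z$.

We show that this estimate fails at every $x$ in the window. We start from an identity of Kotani type \cite{Simon}. Let $\eta\le1$ and $b=-\im m>0$. The imaginary part of Eq.~\eqref{riccati} is
\[
\frac{b(p-\omega)}{|m(p-\omega)|^2}=b(p)+\frac{g\eta}{|Y(p)|^2}.
\]
Since $b\le|m|$, this implies $b(p)b(p+\omega)\le1$. Taking logarithms, integrating and using Eq.~\eqref{Lm}, we also get
\[
2L(z)=\int\ln\Big(1+\frac{g\eta}{|Y|^2b}\Big)dp\ge g\eta\int G\,dp,\qquad G=\frac1{g\eta+|Y|^2b}.
\]
Note that $\eta\le|Y|\le C$. If $b(p)\le1/|Y(p)|$, then $G(p)\ge c/|Y(p)|$. Otherwise $b(p+\omega)\le|Y(p)|$, and then $G(p+\omega)\ge c/|Y(p)|$. Hence
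\[
\frac{L(x+i\eta)}\eta\ge c'\int\frac{dp}{|x+i\eta-\varepsilon(p)|}.
\]
By Eq.~\eqref{diverge}, the right side tends to infinity as $\eta\downarrow0$.
\end{proof}

\subsection{Large deviations}

From now on $z=x$ is real. In the estimates below $x$ ranges over a fixed bounded interval, on which constants may depend. A countable union of such intervals covers $\R$.

Let $\mathcal F_n$ be the set of $\omega$ for which $\{j\omega\}_{0\le j\le\sqrt n}$ is $n^{-3\kappa}$-dense in $\T^d$, in the chordal distance. By the Erd\H os-Tur\'an-Koksma inequality, we can fix $\kappa=\kappa(d)\in(0,1/7]$ so that every Diophantine frequency lies in $\mathcal F_n$ for all large $n$.

Put $e^{\ell_n}=\max_p\|B_n(p)\|$, so that $\ell_n\ge nL_B\ge0$. Call $q\in\T^d$ \emph{$(n,x)$-bad} if $\|B_n(q)\|\le\exp(\ell_n-n^{1-\kappa})$.

\begin{lemma}\label{ldt}
For large $n$, uniformly in $x$ and $\omega\in\mathcal F_n$, the $(n,x)$-bad set has measure at most $e^{-n^\kappa}$.
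\end{lemma}

\begin{proof}
The matrix $B_n$ is a trigonometric polynomial of degree at most $n$. By Bernstein's inequality, $\|B_n\|\ge e^{\ell_n}/2$ on some ball of radius $c/n$. We have $|\{|Y|<y\}|\le C\sqrt y$. So this ball contains a point $q$ with $|Y(q+(n+j)\omega)|\ge n^{-2d-4}$ for $0\le j\le\sqrt n$.

The identities $B_n(q+\omega)B(q)=B(q+n\omega)B_n(q)$ and $\det B=Y^2$ now give
\[
\ln\|B_n(q+j\omega)\|\ge\ell_n-C\sqrt n\ln n,\qquad 0\le j\le\sqrt n .
\]
Cover $\T^d$, with bounded overlap, by balls of radius $Cn^{-3\kappa}$ centered at some of these points. On the complex balls with four times this radius, $\ln\|B_n\|\le\ell_n+C'n^{1-3\kappa}$. Apply Cartan's estimate to the matrix entry that is largest at the center, on each line through the center. The bad points fill a fraction at most $C\exp(-cn^{2\kappa})$ of each ball.
\end{proof}

\begin{lemma}\label{poisson}
Fix $\omega$, $x\in\Omega$ and $c>0$, and let $Q_ph=0$ at energy $x$. Let $n$ be large, depending on $\omega$, $x$ and $c$. Suppose that $p+l\omega$ is not $(n,x')$-bad for some $x'$ with $|x-x'|\le e^{-cn^2}$. Then, for $j$ in the middle third of $[l,l+n]$,
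\begin{align}\label{contract}
|h_j|\le e^{-nL(x)/4}\max_{|i-j|\le n}|h_i| .
\end{align}
\end{lemma}

\begin{proof}
Replacing $x'$ by $x$ changes $B_n$ by at most $C^ne^{-cn^2}$. So at energy $x$ we have $\|B_n(p+l\omega)\|\ge\frac12\exp(nL_B-n^{1-\kappa})$. Each entry of this matrix is $\pm D_\Lambda$ times at most two factors $Y_i$, where $\Lambda$ is $[l,l+n-1]$ with none, one or both endpoints removed. One such $\Lambda=[i_1,i_2]$ therefore has $|D_\Lambda|\ge c'\exp(nL_B-n^{1-\kappa})$. Cramer's rule gives
\[
D_\Lambda h_j=\Big(\prod_{i=i_1}^jY_i\Big)D_{[j+1,i_2]}\,h_{i_1-1}+\Big(\prod_{i=j}^{i_2}Y_i\Big)D_{[i_1,j-1]}\,h_{i_2+1}.
\]
Unique ergodicity gives uniform upper bounds \cite{Furman}. For every $\delta>0$ and every interval $I$,
\[
|D_I|\le C_\delta e^{(L_B+\delta)|I|},\qquad\prod_{i\in I}|Y_i|\le C_\delta e^{(R+\delta)|I|}.
\]
Taking $\delta=L(x)/20$ proves the claim.
\end{proof}

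\subsection{Localization of the dual chain}

We follow the frequency elimination of Bourgain and Goldstein \cite{BG,Bourgain}. We give the argument because our cocycle is singular and the energy enters the potential.

A set has \emph{complexity} at most $D$ if it is a Boolean combination of at most $D$ polynomial inequalities of degree at most $D$. The variables are real coordinates and the sines and cosines of angles. Their number will depend only on $d$. We use three known facts.

(S1) Eliminating quantifiers raises the complexity to at most $D^C$ \cite{BPR}.

(S2) A set of complexity $D$ and dimension $s$ in a fixed bounded region is the union of at most $D^C$ images of $(0,1)^s$ under $C^1$ maps with derivatives bounded by $C$ \cite[Theorem 1]{BN}. Applied to the boundary, this shows that the $\delta$-neighborhood of $S\subset\T^l$ has measure at most $|S|+D^C\delta$.

(S3) Let $S\subset\T^d\times\T^d$ have complexity at most $n^C$ and measure at most $e^{-n^c}$. Let $M=n^{C'}$, with $C'$ a large integer depending on $C$ and $d$. Then, for large $n$ and every $p$,
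\[
\big|\{\omega:(\omega,p+l\omega)\in S\text{ for some }M\le|l|\le5M\}\big|\le n^{-2}.
\]
This follows from Ref.~\cite[Lemma 9.9]{Bourgain}. That lemma splits $S$ into two parts. The first projects to a set of $\omega$ of measure at most $n^{C''}/M$. The second meets each of the $O(M^{d+1})$ relevant planes in measure at most $n^{C''}M|S|^{1/2d}$. The lemma is stated for polynomials in the angles. To apply it, enlarge $S$ to the set of angles at which the Taylor polynomials of degree $n$ of the sines and cosines lie within $e^{-n}$ of $S$. By (S1) and (S2), the enlarged set obeys bounds of the same form.

\begin{lemma}\label{dualloc}
For almost every $(\omega,p)$, the operator $K_p$ has pure point spectrum in $\Omega$, with exponentially decaying eigenvectors.
\end{lemma}

\begin{proof}
Fix $p$ and a large constant $C_1=C_1(d)$. Let $\mathcal E_n(\omega)$ be the set of zeros of $D_\Lambda$ within distance one of our energy interval, for all regular $\Lambda\subset[-n^{C_1},n^{C_1}]$. It has at most $n^C$ elements. Put
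\[
S_n=\{(\omega,q):\omega\in\mathcal F_n,\ q\text{ is }(n,x')\text{-bad for some }x'\in\mathcal E_n(\omega)\}.
\]
By (S1) and Lemma~\ref{ldt}, $S_n$ has complexity at most $n^C$ and measure at most $n^Ce^{-n^\kappa}$. By (S3) and the Borel-Cantelli lemma, almost every $\omega$ is Diophantine and satisfies
\begin{align}\label{nores}
(\omega,p+l\omega)\notin S_n\qquad\text{for }M\le|l|\le5M\text{ and all large }n .
\end{align}
By Fubini's theorem this holds for almost every pair $(\omega,p)$. Fix such a pair. Let $x\in\Omega$, and let $(h,f)\ne0$ be a polynomially bounded solution of Eq.~\eqref{dual}.

By Lemma~\ref{ldt} and (S2), the $(n^2,x)$-bad set misses a ball of radius $n^{-C}$. If $C_1$ is large, every orbit segment of length $n^{C_1}/4$ enters this ball. Apply Lemma~\ref{poisson} at scale $n^2$, with $x'=x$, once on each side of the origin. We obtain a regular interval $\Lambda=[i_1,i_2]$ such that
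\[
[-n,n]\subset\Lambda\subset[-n^{C_1},n^{C_1}],\qquad |h_{i_1-1}|+|h_{i_2+1}|\le e^{-cn^2}.
\]
Equation~\eqref{dual} gives
\[
(x-K^\Lambda)f_\Lambda=X_\Lambda^{-1}(h_{i_1-1}\delta_{i_1}+h_{i_2+1}\delta_{i_2}).
\]
The entries in the end columns of $X_\Lambda^{-1}$ are at most $2|\Lambda|$ in modulus, and $\|f_\Lambda\|$ is bounded below. Since $K^\Lambda$ is Hermitian, some $x'\in\mathcal E_n(\omega)$ satisfies $|x-x'|\le e^{-cn^2/2}$.

By Eq.~\eqref{nores}, the bound~\eqref{contract} now holds for all $M+n\le|j|\le5M-n$. Iterating it about $M/n$ times gives $|h_j|\le e^{-c'M}$ for $2M\le|j|\le4M$. As $n$ grows, these ranges cover all large $|j|$. So $h$ and $f$ decay exponentially, and $f$ is an eigenvector of $K_p$.

It remains to produce polynomially bounded solutions. Let $\nu_{jl}$ be the matrix spectral measures of $K_p$, and put $\nu=\sum_j(1+|j|)^{-2}\nu_{jj}$. For $\nu$-almost every $x$ there is an $l$ for which $f_j=d\nu_{jl}/d\nu$ is not identically zero, and $|f_j|\le(1+|j|)(1+|l|)$. The identity $K_pX\delta_j=\varepsilon X\delta_j+g\delta_j$ gives $XYf=gf$. So $\nu$-almost every $x\in\Omega$ is an eigenvalue.
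\end{proof}

\section{The mobility edges and metallic region}

\subsection{$|P|<2d|\alpha|$: absence of localized states}

We prove (a) by a Wronskian argument, in the spirit of Refs.~\cite{Delyon,AJM}. Let $H_\theta\psi=x\psi$ with $\psi\ne0$, and put $u=c_\theta^{-1}\psi\in\ell^2$. Write $\hat u(p)=\sum_nu(n)e^{in\cdot p}$. The equations $(x-\Delta)\psi=gu$ and $\psi=c_\theta u$ become
\begin{align}\label{bloch}
g\hat u=Y\hat\psi,\qquad A(p)U(p)=e^{i\theta}U(p+\omega),\qquad U(p)=\begin{pmatrix}\hat u(p)\\e^{-i\theta}\hat u(p-\omega)\end{pmatrix}.
\end{align}
The matrix $A$ is real and has determinant one. By ergodicity, $U\ne0$ almost everywhere, and
\[
W=\det(U,\overline U)=e^{i\theta}\hat u(p)\overline{\hat u(p-\omega)}-e^{-i\theta}\overline{\hat u(p)}\hat u(p-\omega)
\]
is constant.

If $W=0$, then $\overline U=\zeta U$ with $|\zeta|=1$, and Eq.~\eqref{bloch} gives $\zeta(p+\omega)=e^{2i\theta}\zeta(p)$. A nonzero Fourier coefficient of $\zeta$ then shows that $\theta$ is resonant. So $W\ne0$. The inequality
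\[
\frac{g|W|}{|Y(p)|}\le2|\hat\psi(p)|\,|\hat u(p-\omega)|
\]
shows that $1/Y$ is integrable. By Eq.~\eqref{diverge}, $|x|\ge2d$.

Suppose now that $\gamma(\psi)>r>\gamma_d(E)$, and note that $2d\cosh\gamma_d(E)=|x|$. Both $\hat u$ and $\overline{\hat u}$ extend holomorphically to the tube $|\im p_i|<r$, and both are multiples of $Y$ there. The function $Y$ vanishes at the point with all $p_i=i\gamma_d(E)$ if $x>0$, and with all $p_i=\pi+i\gamma_d(E)$ if $x<0$. Evaluating $W$ there gives $W=0$, a contradiction. This proves (a).

\subsection{$|P|<2d|\alpha|$: extended states}

Fix a Diophantine frequency for which Lemma~\ref{dualloc} holds for almost every $p$. We first show that the eigenvalues of $K_p$ cannot be flat in $p$. Semi-algebraic arguments were used for a related purpose in Ref.~\cite{B02}.

\begin{lemma}\label{acdos}
The restriction of $N$ to $\Omega$ is absolutely continuous.
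\end{lemma}

\begin{proof}
Suppose that a Lebesgue-null Borel set $\mathcal B\subset\Omega$ has $N(\mathcal B)>0$. By Eq.~\eqref{duality} and Lemma~\ref{dualloc}, $K_p$ has an eigenvalue in $\mathcal B$ for a set of $p$ of positive measure. Measurable selection and Lusin's theorem give a compact set $\Gamma$ with $|\Gamma|>0$ and the following property. On $\Gamma$ there are eigenvalues $x(p)\in\mathcal B$ and real unit eigenvectors $f(p)$, both continuous in $p$, with a uniform bound $|f_j(p)|\le Ce^{-2c|j|}$.

For $p,p'\in\Gamma$,
\[
[x(p')-x(p)]\,\langle f(p'),f(p)\rangle=\langle f(p'),(K_{p'}-K_p)f(p)\rangle .
\]
By Whitney's theorem, $x(p)$ therefore extends to a $C^1$ function whose gradient on $\Gamma$ is
\[
v(p)=\sum_jf_j(p)^2\,\nabla\varepsilon(p+j\omega).
\]
Where the gradient of a $C^1$ function is nonzero, the preimage of a null set is null. So $v=0$ almost everywhere on $\Gamma$. Also $\varepsilon^{-1}(\mathcal B)$ is null, so almost everywhere on $\Gamma$ no $Y_j$ vanishes. We discard both exceptional sets.

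Let $\mathcal V_n$ be the set of tuples $(p,x,h_{-n-1},h_{-n},h_n,h_{n+1})$, with $x$ in a bounded interval containing $x(\Gamma)$, that satisfy three conditions.
\begin{enumerate}
\item $Y_j\ne0$ for $|j|\le n$, and the four given values belong to one solution of $(Th)_j=0$, $|j|\le n$.
\item The four values have modulus at most $e^{-cn}$.
\item The numbers $f_j=h_j/Y_j$ satisfy $\sum_{|j|\le n}f_j^2\ge\frac12$ and $\big|\sum_{|j|\le n}f_j^2\nabla\varepsilon(p+j\omega)\big|\le e^{-cn}$.
\end{enumerate}
All $h_j$ are rational functions of degree $O(n)$ in these variables, so $\mathcal V_n$ has complexity at most $n^C$. For large $n$, each $p\in\Gamma$ gives a point of $\mathcal V_n$.

Differentiate $Th=0$ along a $C^1$ curve in $\mathcal V_n$, multiply by $h_j$ and sum over $|j|\le n$. The result is
\[
g\sum_{|j|\le n}f_j^2\big[\dot x-\nabla\varepsilon(p+j\omega)\cdot\dot p\big]
=h_n\dot h_{n+1}-\dot h_nh_{n+1}+h_{-n}\dot h_{-n-1}-\dot h_{-n}h_{-n-1}.
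\]
Thus $|\dot x|$ is at most $Ce^{-cn}$ times the speed of the curve. By (S2), $x(\Gamma)$ is covered by $n^C$ intervals of length $Ce^{-cn}$.

Take $n=l^2$. Let $\Gamma_l$ be the set of $p$ for which $p-\lfloor l/2\rfloor\omega$ is $(l,x')$-bad for the center $x'$ of one of these intervals. Lemma~\ref{ldt} gives $|\Gamma_l|\le l^{C}e^{-l^\kappa}\to0$. If a point $p\in\Gamma$ lay outside $\Gamma_l$ for infinitely many $l$, Lemma~\ref{poisson} would force $h=0$. Hence $\Gamma\subset\liminf_l\Gamma_l$, so $|\Gamma|=0$. This is a contradiction.
\end{proof}

We now return to $H_\theta$. For almost every $p$ the numbers $\varepsilon(p+j\omega)$ are distinct. Then at most one $Y_j$ vanishes at any energy, and Eq.~\eqref{dual} shows that every eigenprojection $\Pi=\Pi_{p,x}$ of $K_p$ has rank at most two. For an eigenvalue $x\in\Omega$ define
\[
w_{p,x}(\theta)=\frac1{\operatorname{rank}\Pi}\sum_{j,j'}\Pi(j,j')e^{-i(j-j')\theta}.
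\]
This function is analytic and nonnegative, and its mean is one. For Borel sets $\mathcal B\subset\Omega$ put
\[
\tilde\mu_\theta(\mathcal B)=\int\sum_{x\in\mathcal B}\Pi_{p,x}(0,0)\,w_{p,x}(\theta)\,dp .
\]
Without the factor $w$, this expression equals $N(\mathcal B)$. So $\tilde\mu_\theta$ is a.c. by Lemma~\ref{acdos}. The substitution $p\to p-j\omega$ gives
\begin{align*}
\int e^{il\theta}\tilde\mu_\theta(\mathcal B)\,d\theta
&=\int\sum_{x\in\mathcal B}\sum_j\frac{\Pi(0,0)\Pi(j+l,j)}{\operatorname{rank}\Pi}\,dp\\
&=\int\sum_{x\in\mathcal B}\sum_j\frac{\Pi(-j,-j)\Pi(l,0)}{\operatorname{rank}\Pi}\,dp
=\int\langle\delta_l,1_{\mathcal B}(K_p)\delta_0\rangle\,dp .
\end{align*}
The sums converge absolutely, since $\sum_j|\Pi(j+l,j)|\le\operatorname{rank}\Pi$. Compare this with Eq.~\eqref{duality} on a countable generating algebra of sets $\mathcal B$. We find that $\mu_\theta=\tilde\mu_\theta$ on $\Omega$ for almost every $\theta$. The spectral measure at the site $n$ is $\mu_{\theta+n\cdot\omega}$. So $H_\theta$ is purely a.c. on $\Omega$ for almost every $\theta$.

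Let $\theta$ now be any admissible phase. By Eq.~\eqref{pencil}, $\mu_\theta$ is weakly continuous on admissible phases. Approximate $\theta$ by typical phases, and apply Fatou's lemma to nonnegative continuous functions with compact support in the open set $\Omega$. This gives $\mu_\theta\ge\tilde\mu_\theta$ on $\Omega$.

No $w_{p,x}$ vanishes on the whole dense orbit $\theta+\Z^d\cdot\omega$. Hence an open subset of $\Omega$ with positive $N$-measure has positive $\tilde\mu_{\theta+n\cdot\omega}$-measure for some $n$. It follows that the a.c. spectrum of $H_\theta$ contains the closure of $\Sigma\cap\Omega$. By part (b) and Lemma~\ref{positive}, this closure contains $\Sigma\cap(-2d,2d)$. This proves (c).

The extended states are Bloch waves. By Eq.~\eqref{dual}, each eigenvector $f$ in Lemma~\ref{dualloc} gives a solution
\[
\psi(n)=e^{-in\cdot p}F(\theta+n\cdot\omega),\qquad F(\theta)=\sum_jf_je^{-ij\theta},
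\]
of Eq.~\eqref{model}, with $F$ analytic. Its inverse participation ratio in a large cube is asymptotic to $\int|F|^4/(\int|F|^2)^2$ divided by the volume. The scaling exponent is thus $1$, in contrast with the value near $0.5$ reported for the critical states of the chain \cite{ZZ}.

\subsection{$|P|>2d|\alpha|$: localized states}

We use Eliasson's reducibility theorem \cite{Eliasson}, in the form with a prescribed loss of analyticity \cite{LYZZ,GYZ}. Let $\beta$ be Diophantine, let $0<r<r'$ and let $A_0\in SL(2,\R)$. There is $\delta=\delta(\beta,r,r',A_0)>0$ with the following property. Suppose that an analytic $SL(2,\R)$ cocycle $A$ is $\delta$-close to $A_0$ in the tube $|\im p_i|<r'$. Suppose also that its rotation number $\rho$ satisfies
\begin{align}\label{rotdc}
\operatorname{dist}(2\rho-k\cdot\omega,2\pi\Z)\ge c(1+|k|)^{-d-1},\qquad k\in\Z^d,
\end{align}
for some $c>0$. Then $A$ is conjugate to a constant rotation by a $PSL(2,\R)$-valued map that is holomorphic in $|\im p_i|<r$.

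Multiplying the conjugacy by a rotation through $k\cdot p/2$, we may assume that it has degree zero. It is then $SL(2,\R)$-valued, and the constant rotation has angle $\rho$.

Let $I$ be one of the half-lines $\pm x>2d\cosh r'+g/\delta$. For $x\in I$ we have $|g/Y|<\delta$ in the tube of width $r'$. The rotation number is $\rho(x)=\pi s(x)$. By Eq.~\eqref{signs} it is continuous and monotone on $I$, and its range $\Theta$ has length $\pi N(I)$.

Almost every $\vartheta\in\Theta$ is admissible, satisfies Eq.~\eqref{rotdc}, and equals $\rho(x)$ for a unique $x=x(\vartheta)\in I$. Apply the conjugacy to an eigenvector of the rotation. This gives a solution $U$ of Eq.~\eqref{bloch} with $\theta=\vartheta$, holomorphic in the tube of width $r$. Reversing the Fourier transform yields a normalized eigenfunction $\psi_\vartheta$ of $H_\vartheta$ with eigenvalue $x(\vartheta)$ and $\gamma(\psi_\vartheta)\ge r$. We choose it measurably in $\vartheta$.

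Completeness follows by counting, as in Refs.~\cite{JK,GY}. For almost every $\theta$, consider all signs and all $n\in\Z^d$ with $\vartheta=\pm(\theta+n\cdot\omega)\in\Theta$ modulo $2\pi$. Each function $l\mapsto\psi_\vartheta(\pm(l-n))$ is an eigenfunction of $H_\theta$. Their eigenvalues are distinct because $\theta$ is not resonant. Their total weight at the origin has mean
\[
\frac1{2\pi}\sum_{\pm,n}\int_\Theta|\psi_\vartheta(\mp n)|^2\,d\vartheta=N(I),
\]
where $d\vartheta$ is length measure. This is also the mean of $\mu_\theta(I)$. So for almost every $\theta$ these eigenfunctions carry all the spectral weight of $I$ at the origin. By covariance the same holds at every site. This proves (d).

\section{Summary}

The window $|\alpha E+2\lambda|<2d|\alpha|$ of the unbounded GAA model contains no localized state at nonresonant phases, in any dimension. For $d=1$ the Fermi surface consists of two points, and the spectrum in the window is critical and has measure zero. For $d\ge2$ the connected pieces of the Fermi surface allow only finitely many gap labels on each compact part of the window. The spectrum there consists of intervals, and for almost every frequency it coincides with the a.c. spectrum.

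Under condition~\eqref{nonempty} this metallic spectrum coexists with exponentially localized states. As $\lambda\to0$, $H_\theta$ tends to $\Delta$ in the strong resolvent sense, so the spectrum in the window comes arbitrarily close to both ends. By (d), localization holds in the same limit outside any fixed neighborhood of the window. By (a) and (d), the decay rates tend to Eq.~\eqref{gammad}, locally uniformly outside the closed window. In this sense the one-dimensional mobility edges and Lyapunov exponent extend to $\Z^d$ through the substitution $2|\alpha|\to2d|\alpha|$.

Two questions remain open for $d\ge2$. We have not excluded singular continuous spectrum on the null set $Z$. At fixed coupling, we have not located the transition within the bounded region between the window and the threshold in (d).

\end{document}
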